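\documentclass[sigconf,nonacm]{acmart}

\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\Paragraph}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Bit-Mixing Coding via Energy Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a wireless network with $N$ nodes, packet scheduling may be unable to use more than an $O(\frac{1}{\ln N})$ fraction of the medium. Bondorf, Chen, Scarlett, Yu, and Zhao showed that {\em cross-sender bit-mixing coding} ({\em BMC}) uses at least $\frac19$ of it, in every topology. Most of their proof goes into finding a {\em low collision set}, from which the senders draw their transmission patterns.

This paper gives a short and self-contained proof of their theorem, for the same protocol and with the same constants. We choose the patterns so as to minimize the sum, over all pairs, of $2$ raised to the size of the overlap. One averaging step, Markov's inequality, and a union bound then show that they form a low collision set. The argument also gives a deterministic polynomial-time construction.
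\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\Paragraph{Background and motivation.}
Suppose that each sender in an $N$-node wireless network holds a $d$-byte data item, and that each receiver wants the items of all its neighboring senders, of which there are at most $k$. The {\em medium utilization rate} $\mathbf{R}$ is the largest amount of useful data that a receiver obtains, divided by the airtime spent. Ghaffari et al.~\cite{ghaffari12} found topologies in which every packet schedule has $\mathbf{R}=O(\frac{1}{\ln N})$.

Bondorf et al.~\cite{bmc} overcame this limit with {\em cross-sender bit-mixing coding} ({\em BMC}). Each sender draws a {\em masking string} from a fixed set $S$, announces it, and then places an erasure-coded copy of its item in the slots that the string marks. All senders transmit at once. The main theorem of \cite{bmc} says that $9kd$ bytes of airtime deliver all items with probability at least $1-kN\delta$, where $|S|=\frac{2k}{\delta}$. The size of $S$ matters because the receivers search through it.

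\Paragraph{Where the difficulty lies.}
The theorem needs $S$ to be a {\em low collision set} ({\em LCS}). Decoding is easy to analyze once an LCS is available, and the real work is to find one. In \cite{bmc}, $S$ is sampled at random. Three separate Chernoff estimates control the mean, the maximum deviation, and the variance of each string's overlaps with the others. Bernstein's inequality turns these three conditions into the LCS property for one particular string weight, and a repetition argument extends it to the multiples of that weight.

\Paragraph{Our results.}
We replace all of these steps by one extremal choice: take masking strings $s_1,\ldots,s_n$ that minimize
\[
\sum_{a<b}2^{\,s_a\cdot s_b}.
\]
Theorems~\ref{the:minimizer} and~\ref{the:lcs} show that these strings form an LCS. The only tail bound used is Markov's inequality. Together with the decoding argument, this proves the main theorem of \cite{bmc} in full (Theorem~\ref{the:main}), over a range of parameters that contains the original one.

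Bondorf et al.\ also show that an LCS can be found in randomized polynomial time. The extremal choice does not give up efficiency: stopping the minimization early finds an LCS in {\em deterministic} polynomial time (Theorem~\ref{the:construct}). Hence we never need to analyze a randomly sampled $S$.

\Paragraph{Roadmap.}
After reviewing earlier work in Section~\ref{sec:related}, we explain the idea in Section~\ref{sec:overview}. Section~\ref{sec:details} describes the protocol and reduces its guarantee to the existence of an LCS, which Section~\ref{sec:lcs} establishes. Section~\ref{sec:conclusions} concludes.

\section{Related Work}
\label{sec:related}

\Paragraph{Earlier analyses of BMC.}
The protocol, the definitions, and the decoding argument in Section~\ref{sec:details} are due to Bondorf et al.~\cite{bmc}, and we include them to be self-contained. We also keep their plan of passing through a deterministic sufficient condition, and their way of accounting for two senders drawing the same string. What is new here is the sufficient condition and the way of satisfying it.

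The same authors later applied BMC to group testing~\cite{bmcgt}. That paper already works with logarithmic string weight and unrestricted $k$, so we do not claim these improvements over \cite{bmc} as new. It again obtains an LCS by showing that a random set is likely to meet several verifiable conditions. Guruswami and Wang~\cite{gacha} avoid the search through $S$ by designing a different scheme.

\Paragraph{Almost disjunct matrices.}
A masking string is a word over an alphabet of size $4k$, with each letter written as a unit vector, as in the superimposed codes of Kautz and Singleton~\cite{kautz64}. An LCS is closely related to an almost disjunct matrix. Mazumdar~\cite{mazumdar16} obtains such matrices from the minimum and average distance of a code, using Bernstein's inequality. Barg and Mazumdar~\cite{barg17} use finer information on the distance distribution. Inan et al.~\cite{inan19} analyze the Kautz--Singleton construction directly, and Tran and Scarlett~\cite{tran26} sharpen their constants. These last two results need a finite field and $k=\Omega(\ln^2 n)$, where $n$ is the number of codewords. Our argument needs neither, although our set is less explicit than theirs.

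\Paragraph{Extremal choices and derandomization.}
Our tools are all classical. Minimizing a sum over pairs makes each element at least as good as a random replacement; this is the exchange argument behind locally optimal cuts and Lov\'asz's decomposition of graphs~\cite{lovasz66}. Cohn and Zhao~\cite{cohn14} study codes of minimum potential energy. Sums that decay exponentially with distance also appear in bounds on decoding error, where a guarantee for every codeword is usually obtained by expurgation~\cite{gallager65}. Applying Markov's inequality to an exponential is the first step of the Chernoff method. Finally, Section~\ref{sec:efficient} uses the method of conditional expectations~\cite{alon16}, which Porat and Rothschild~\cite{porat11} used to construct group testing schemes. We are not aware of an earlier use of energy minimization to obtain an LCS.

\section{Overview of the Proof}
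\label{sec:overview}

Fix a string $\lambda\in S$. We want its total overlap with $k$ random members of $S$ to be small, not counting copies of $\lambda$ itself. The draws are independent, so the exponential moment of this total is the $k$-th power of the moment for one draw. That moment is determined by the single number
\[
\sum_{s\in S\setminus\{\lambda\}}2^{\,\lambda\cdot s},
\]
which we call the {\em load} of $\lambda$. In Bernstein's inequality, the mean, maximum, and variance serve only to bound an exponential moment. We can therefore drop all three and bound the load directly.

The expected load in a random set is easy to compute. The trouble is that {\em every} string needs a load that is not much above this expectation, and even a constant-factor loss would be raised to the $k$-th power. This is why we minimize instead of sampling. If some string had a load above the expectation, then exchanging it for a random string would lower the total load on average. So at a minimum there is no such string.

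\section{BMC Encoding and Decoding}
\label{sec:details}

We use the model of \cite{bmc}. Time is divided into synchronized slots, and a sender may stay silent in any slot. Two assumptions are made about a receiver:
\begin{enumerate}
\item If it knows that each neighboring sender is either silent or sending ``1'', then it can tell whether any of them sends ``1''.
\item If it knows that exactly one neighboring sender is transmitting, then it can read what that sender transmits.
\end{enumerate}
Throughout, $k$ and $w$ are positive integers and $0<\delta<1$.

\subsection{Low Collision Set}

\begin{definition}
A {\em $(k,w)$ masking string} is a binary string made of $w$ segments of $4k$ bits each, with exactly one ``1'' in every segment.
\end{definition}

The inner product $\lambda\cdot\eta$ of two masking strings counts the segments in which their ``1'' bits coincide. In particular, $\lambda\cdot\lambda=w$.

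\begin{definition}
\label{def:lcs}
A set $S$ of $(k,w)$ masking strings is a {\em $(k,w,\delta)$ LCS} if the following holds whenever $1\le i\le m\le k$. For independent uniform draws $t_1,\ldots,t_m$ from $S$, with probability at least $1-\delta$ we have both
\begin{align}
\sum_{j=1}^m \lambda\cdot t_j &\le \frac w2 \quad\text{for all }\lambda\in S\setminus\{t_1,\ldots,t_m\}, \label{eqn:unsent}\\
\sum_{j\ne i} t_i\cdot t_j &\le \frac w2. \label{eqn:sent}
\end{align}
\end{definition}

\subsection{The Two Phases}

A data item has $d$ bytes, including a CRC. Let $u$ be the least positive integer with $\lceil 2d/u\rceil\le 2^{8u}-1$, and let $w=\lceil 2d/u\rceil$. BMC uses a Reed--Solomon (RS) code with $u$-byte symbols, length $w$, and dimension $\lceil w/2\rceil$, which is enough to hold an item. A codeword lists $w$ values of a polynomial of degree less than $\lceil w/2\rceil$. Hence any $\lceil w/2\rceil$ of its symbols, with their positions, determine the item.

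All nodes know $S$. They run Algorithm~\ref{alg:masking} and then Algorithm~\ref{alg:data}.

\begin{algorithm}
\caption{\label{alg:masking}Masking strings ($4kw$ slots of one bit).}
\small
\begin{algorithmic}[1]
\Statex {\em Sender}
\State draw $t$ uniformly from $S$, independently of other senders;
\State send ``1'' in the slots where $t$ is ``1'', and stay silent elsewhere;
\Statex {\em Receiver}
\State let $z$ be the received string;
\State $T\leftarrow\{\lambda\in S : \lambda\cdot z\ge\frac{3w}{4}\}$;
\end{algorithmic}
\end{algorithm}

\begin{algorithm}
\caption{\label{alg:data}Data items ($4kw$ slots of $u$ bytes).}
\small
\begin{algorithmic}[1]
\Statex {\em Sender}
\State send the item's $w$ RS symbols, in order, in the slots where $t$ is ``1'', and stay silent elsewhere;
\Statex {\em Receiver, for each $\lambda\in T$}
\State read the slots in which $\lambda$ is the only member of $T$ with a ``1'';
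\State RS-decode, treating the other symbols as erased;
\State output the result if its CRC is correct;
\end{algorithmic}
\end{algorithm}

The receiver's work is polynomial: it makes $w|S|$ lookups in $z$, compares the members of $T$, and runs $|T|$ RS decodings.

\subsection{Provable Guarantees of BMC}

The first two claims below form Theorem~1 of \cite{bmc}. The third supplies the LCS that they assume. We round $\frac{2k}{\delta}$ up when it is not an integer.

\begin{theorem}
\label{the:main}
Take any network of $N$ senders and receivers in which the maximum degree of a receiver is $k$, and give each sender a $d$-byte item. If Algorithms~\ref{alg:masking} and~\ref{alg:data} are run with any $(k,w,\delta)$ LCS, then:
\begin{enumerate}
\item The transmissions take at most $9kd$ bytes of airtime.
\item With probability at least $1-kN\delta$, every receiver outputs exactly the items of its neighboring senders, so that $\mathbf{R}\ge\frac19$.
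\end{enumerate}
Furthermore:
\begin{enumerate}
\setcounter{enumi}{2}
\item A $(k,w,\delta)$ LCS of size $n=\lceil\frac{2k}{\delta}\rceil$ exists whenever
\begin{equation}
\label{eqn:weight}
w\ge 10\log_2\frac{2n}{\delta}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The two phases take $(4+\frac{1}{2u})kwu$ bytes in total. For $u=1$ this equals $9kd$. For $u\ge2$, the minimality of $u$ gives $2d>255(u-1)$. Then $wu<2d+u<2.1d$, and the airtime is below $4.25\cdot 2.1kd<9kd$.

For the second claim, fix a receiver whose neighbors draw $t_1,\ldots,t_m$. (If $m=0$, it outputs nothing.) By a union bound over $i$, with probability at least $1-k\delta$, \eqref{eqn:unsent} holds and \eqref{eqn:sent} holds for every $i$. Suppose that this happens. The $t_i$ are then distinct, by \eqref{eqn:sent}.

The received string $z$ is the bitwise OR of the $t_i$. Thus $t_i\cdot z=w$ for each $i$, while every other $\lambda\in S$ has $\lambda\cdot z\le\frac w2$ by \eqref{eqn:unsent}. So Algorithm~\ref{alg:masking} finds $T=\{t_1,\ldots,t_m\}$. The slots that Algorithm~\ref{alg:data} reads for $t_i$ are therefore those in which neighbor $i$ transmits alone. By \eqref{eqn:sent} there are at least $\lceil w/2\rceil$ of them, so the output for $t_i$ is that neighbor's item. A union bound over the receivers gives the stated probability. A receiver of degree $k$ obtains $kd$ bytes, and hence $\mathbf{R}\ge\frac19$.

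The third claim follows from Theorems~\ref{the:minimizer} and~\ref{the:lcs} below.
\end{proof}

\Paragraph{Range of parameters.}
In \cite{bmc}, an LCS is obtained when $\delta\le0.02$, $k\ge6\ln\frac{2k}{\delta^2}$, and $w$ is a multiple of $w_0=20(\ln\frac k\delta)(\ln\frac{2k}{\delta^2})$. All these cases satisfy \eqref{eqn:weight}. Indeed, for $\delta\le 0.02$ we have $\frac{2n}{\delta}\le(\frac{2k}{\delta^2})^2$ and $20\ln\frac k\delta>78$, so that
\[
10\log_2\frac{2n}{\delta}<29\ln\frac{2k}{\delta^2}<w_0.
\]
For example, $\delta=N^{-3}$ gives a failure probability of at most $\frac1N$, and the right-hand side of \eqref{eqn:weight} is then $O(\ln N)$. Since $d=O(w\ln w)$, it suffices that $d=\omega(\ln N\times\ln\ln N)$.

\section{Finding a Low Collision Set}
\label{sec:lcs}

In this section $n=\lceil\frac{2k}{\delta}\rceil$, and all strings are $(k,w)$ masking strings.

\subsection{The Concept of Balanced List}

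For a list $s_1,\ldots,s_n$ of strings, possibly with repetitions, define the {\em energy} $\Phi$ and the {\em load} $L_a$ of the $a$-th entry by
\[
\Phi=\sum_{a<b}2^{\,s_a\cdot s_b},
\qquad
L_a=\sum_{b\ne a}2^{\,s_a\cdot s_b}.
\]

\begin{definition}
The list is {\em balanced} if $\frac{1+L_a}{n}\le 2^{0.4w/k}$ for every $a$.
\end{definition}

There are finitely many lists, so one of them has minimum energy. We show that this list is balanced, and then that a balanced list is an LCS.

\subsection{A List of Minimum Energy Is Balanced}

\begin{theorem}
\label{the:minimizer}
Every list of $n$ strings with minimum energy is balanced.
\end{theorem}

\begin{proof}
A uniformly random string $x$ agrees with a fixed string $s$ in each segment independently with probability $\frac1{4k}$. So the expectation of $2^{\,x\cdot s}$ is
\[
\mu:=\Big(1+\frac1{4k}\Big)^w\le e^{0.25w/k}\le 2^{0.4w/k}.
\]
Replacing $s_a$ by $x$ changes the energy by $\sum_{b\ne a}2^{\,x\cdot s_b}-L_a$, and by minimality this is never negative. Averaging over $x$ gives $L_a\le(n-1)\mu$. Hence $1+L_a\le n\mu$.
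\end{proof}

\subsection{A Balanced List Is an LCS}

\begin{theorem}
\label{the:lcs}
If \eqref{eqn:weight} holds, then the $n$ entries of a balanced list are distinct and form a $(k,w,\delta)$ LCS.
\end{theorem}

\begin{proof}
Condition \eqref{eqn:weight} says that $n\,2^{-0.1w}\le\frac\delta2$. If $s_a=s_b$ for some $a\ne b$, then $2^w\le L_a\le n\,2^{0.4w}\le2^{0.5w}$, which is impossible. So the entries are distinct.

Fix $1\le i\le m\le k$, and draw $t_1,\ldots,t_m$ as in Definition~\ref{def:lcs}. For each $a$, let
\[
X_a=\sum_{j:\ t_j\ne s_a}s_a\cdot t_j .
\]
Each draw multiplies $2^{X_a}$ by $1$ if it equals $s_a$, and by $2^{\,s_a\cdot s_b}$ if it equals another entry $s_b$. By independence,
\[
\mathrm{E}\big[2^{X_a}\big]=\Big(\frac{1+L_a}{n}\Big)^m\le2^{0.4w}.
\]
Markov's inequality gives $\Pr[X_a>\frac w2]\le2^{-0.1w}\le\frac{\delta}{2n}$. Also, $t_i$ equals one of the other draws with probability at most $\frac{k-1}{n}<\frac\delta2$.

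So with probability at least $1-\delta$, we have $X_a\le\frac w2$ for all $a$, and $t_i$ is drawn only once. In that event, the entries $s_a$ that were not drawn give \eqref{eqn:unsent}, and the entry $s_a=t_i$ gives \eqref{eqn:sent}.
\end{proof}

This completes the proof of Theorem~\ref{the:main}.

\subsection{A Deterministic Construction}
\label{sec:efficient}

Theorem~\ref{the:main} needs only the existence of an LCS. To find one quickly, we carry out the exchanges from the proof of Theorem~\ref{the:minimizer}, and stop once no load is much above $(n-1)\mu$.

\begin{theorem}
\label{the:construct}
A balanced list of $n$ strings can be found deterministically with $O(n^2w)$ arithmetic operations on integers of $O(w\ln n)$ bits.
\end{theorem}

\begin{proof}
Given $r\le n$ strings $y_1,\ldots,y_r$, the following {\em greedy step} finds a string $x$ with $\sum_b2^{\,x\cdot y_b}\le r\mu$. Give each $y_b$ a value of $1$, and go through the segments in order. In each segment, choose the position that minimizes the total value of the strings having their ``1'' there. Put the ``1'' of $x$ in that position, and double the values of those strings. The chosen position holds at most a $\frac1{4k}$ fraction of the total, so each segment multiplies the total by at most $1+\frac1{4k}$. The final value of $y_b$ is $2^{\,x\cdot y_b}$, which proves the bound. Since $k\le n$, the step takes $O(nw)$ operations.

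Build a list by appending $n$ strings, each chosen by the greedy step against the earlier ones. This list has $\Phi\le\binom n2\mu$. Then, as long as some $a$ has
\[
L_a>(n-1)\big(1+1.1(\mu-1)\big),
\]
replace $s_a$ by the result of the greedy step against the other entries. The new load is at most $(n-1)\mu$, so $\Phi$ falls by more than $0.1(n-1)(\mu-1)$. As $\Phi\ge\binom n2$ always holds, there are at most $5n$ replacements. Each takes $O(nw)$ operations, including the update of the loads. All loads and values are integers of size at most $n2^w$, and the threshold is a fixed rational number with $O(w\ln n)$ bits.

When the process stops, every $a$ satisfies
\[
\frac{1+L_a}{n}\le1+1.1(\mu-1)\le\mu^{1.1}\le e^{0.275w/k}\le2^{0.4w/k},
\]
by Bernoulli's inequality and $0.4\ln2>0.277$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The guarantee $\mathbf{R}\ge\frac19$ for BMC rests on one inequality for each masking string, namely a bound on its load. A list of minimum energy satisfies all of these inequalities at once, and a short local search satisfies them too. This removes the need for any concentration estimate about the construction of $S$.

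\end{document}
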